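\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\Sph}{\mathcal{S}}

\begin{document}

\title[The critical locus in an HOV region]{The critical locus of H\'enon maps in an HOV region: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Firsova, Radu and Tanase showed that for $|c|>18.75(1+|a|)^2$ the critical locus of the H\'enon map $H_{c,a}$ is a smooth irreducible curve made of truncated spheres and handles, and they described its boundary. We give a short direct proof, valid for $|c|\geq 16(1+|a|)^2$. Each sphere is cut out of a single Lipschitz graph, and each handle is cut out of a double cover of a disk with two branch points.
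\end{abstract}

\maketitle

\section{Introduction}

A quadratic polynomial has one critical point, whose orbit decides whether the Julia set is connected or a Cantor set. The H\'enon map
\[
H(x,y)=H_{c,a}(x,y)=(x^2+c-ay,\,x),\qquad a\neq 0,
\]
is invertible, and the part of the critical point is played by tangencies between invariant foliations.

Let $K^\pm$ be the sets of points with bounded forward, respectively backward, orbit. Put $U^\pm=\C^2\setminus K^\pm$, $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. By \cite{HOV}, the functions $2^{-n}\log|\pi_1\circ H^{\pm n}|$, where $\pi_1$ is the first coordinate, converge locally uniformly on $U^\pm$ to pluriharmonic functions $G^\pm$. The forms $\partial G^\pm$ never vanish, and their kernels define foliations $\mathcal F^\pm$ of $U^\pm$. The \emph{critical locus} $\Crit$ is the set where these foliations are tangent, that is, the zero set of $\partial G^+\wedge\partial G^-$ in $U^+\cap U^-$ (see \cite{BS}).

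In the Hubbard--Oberste-Vorth (HOV) region $|c|>2(1+|a|)^2$, the map $H$ is a hyperbolic horseshoe on $J$, and $K^+=J^+$, $K^-=J^-$ are laminated by the stable and unstable manifolds of points of $J$ \cite{O,MNTU}. We write $\Crit^s\subset J^+\cap U^-$ for the set where the stable manifolds are tangent to $\mathcal F^-$, and $\Crit^u\subset J^-\cap U^+$ for the set where the unstable manifolds are tangent to $\mathcal F^+$.

The first descriptions of $\Crit$ were for small Jacobian. Lyubich and Robertson \cite{LR} treated perturbations of hyperbolic polynomials with connected Julia set. Firsova \cite{F} treated perturbations of quadratic polynomials with Cantor Julia set and confirmed a model conjectured by Hubbard; see also \cite{FL}. Firsova, Radu and Tanase \cite{FRT} extended that model to the region $|c|>18.75(1+|a|)^2$. We reprove their three main theorems under the slightly weaker hypothesis
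\begin{equation}\label{eq:region}
|c|\geq 16(1+|a|)^2,\qquad a\neq0,
\end{equation}
which is assumed throughout.

\begin{thmx}\label{thm:A}
The critical locus $\Crit$ is a smooth irreducible analytic subvariety of $U^+\cap U^-$ of pure dimension one.
\end{thmx}

To state the model, let $w$ range over finite words in the letters $+,-$, including the empty word, and let $|w|$ denote length. In a plane, regarded as a punctured sphere, take closed Jordan disks $D_w^+,D_w^-$ and open Jordan disks $U_w,W_w$ such that:
\begin{itemize}
\item $D^+_\emptyset$ and $D^-_\emptyset$ are disjoint;
\item $\overline{U_w},D^+_{w+},D^+_{w-}$ are disjoint and lie in the interior of $D^+_w$;
\item $\overline{W_w},D^-_{+w},D^-_{-w}$ are disjoint and lie in the interior of $D^-_w$;
\item the diameters of the $D_w^\pm$ tend to $0$ as $|w|\to\infty$.
\end{itemize}
A \emph{truncated sphere} is what remains of the plane after removing all the disks $U_w,W_w$ and the two Cantor sets $X^\pm=\bigcap_n\bigcup_{|w|=n}D^\pm_w$. It consists of a twice-holed plane and two binary trees of four-holed spheres, so it is path connected. Words grow at opposite ends on the two sides, as in the coding of tubes in \cite[Section 3]{FRT}, and the gluing rule below refers to this labelling.

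\begin{thmx}\label{thm:B}
Take copies $\Sph_k$, $k\in\Z$, of an oriented truncated sphere. For all $k$ and $w$, join $\partial W_w\subset\Sph_k$ to $\partial U_w\subset\Sph_{k+|w|+1}$ by a handle $\Upsilon^k_w$, compatibly with the orientations. Then $\Crit$ is homeomorphic to the resulting surface, and $H$ corresponds to the translation $\Sph_k\to\Sph_{k+1}$, $\Upsilon_w^k\to\Upsilon_w^{k+1}$.
\end{thmx}

Write $\partial\Crit=\overline{\Crit}\setminus\Crit$, with closure taken in $\C^2$. A point of $\partial\Crit$ is \emph{accessible} along a path $\gamma:[0,1)\to\Crit$ if it is the limit of $\gamma(t)$ as $t\to1$.

\begin{thmx}\label{thm:C}
We have $\partial\Crit=J^+\cup J^-$. The set of points accessible along paths that meet finitely many spheres is $\Crit^s\cup\Crit^u$. The set of points accessible along arbitrary paths is $\Crit^s\cup\Crit^u\cup J$.
\end{thmx}

In \cite{FRT} the accessible boundary is stated to be $\Crit^s\cup\Crit^u$. The term is not defined there, and the proof collects the accessible points of the individual spheres, which corresponds to our second assertion. The third assertion shows that $J$ must be added if all paths are allowed.

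The proof in \cite{FRT} constructs polydisks bounded by leaves of $\mathcal F^\pm$. It then reduces the topology of the handles to the perturbative case \cite{F}, using Ehresmann's theorem and Milnor numbers, and excludes singular points with the help of linking numbers and Hartogs extension. We need none of these steps. We fix one map and work with its orbits as sequences $(x_n)$. A critical orbit has either one or two terms close to $0$. Orbits with one such term solve a fixed point equation for $x_0$, and they form the spheres. Orbits with two such terms $u,v$ solve an equation $(2u-A_1)(2v-A_2)=\varepsilon$ with $\varepsilon$ nowhere zero, and they form the handles. The analytic tools are the contraction principle, Lipschitz extension and Rouch\'e's theorem.

Several ingredients are borrowed. The normalization and the contraction of Section \ref{sec:filtration} come from the anti-integrable limit \cite{AA,SM}. Continued fractions for decaying solutions of three-term recurrences are classical \cite{G}. Extending two line fields so that their tangencies form one curve is a standard device in homoclinic bifurcation theory \cite{PT}. The view of a handle as a smoothing of two crossing disks comes from \cite{F}, and the alternative between an annulus and two crossing disks is also used in \cite{FRT}.

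\section{Dynamical filtration}\label{sec:filtration}

Choose $\kappa$ with $\kappa^2=-c$, and put $p=1/\kappa$, $q=a/\kappa$. We identify a point $z\in\C^2$ with its \emph{orbit} $x=(x_n)_{n\in\Z}$, defined by $H^n(z)=(\kappa x_n,\kappa x_{n-1})$. Then $(Hx)_n=x_{n+1}$, and the orbits are the solutions of
\begin{equation}\label{eq:orbit}
x_n^2=1+p\,x_{n+1}+q\,x_{n-1}.
\end{equation}
Hypothesis \eqref{eq:region} says that $pq\ne0$ and $|p|+|q|\leq\frac14$. In particular $|pq|\le\frac1{64}$. Reversing time exchanges $p$ and $q$, so every statement below has a mirror image, which we use freely.

Any two consecutive terms are global holomorphic coordinates. For two orbits $x,x'$ we always write $d_n=x_n-x_n'$. A tangent vector $\xi$ at $x$ is identified with the sequence $\xi_n=dx_n(\xi)$. Differences of orbits and tangent vectors satisfy
\begin{align}
(x_n+x_n')\,d_n&=p\,d_{n+1}+q\,d_{n-1},\label{eq:diff}\\
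2x_n\,\xi_n&=p\,\xi_{n+1}+q\,\xi_{n-1}.\label{eq:tangent}
\end{align}

\begin{lemma}[\textbf{Filtration}]\label{lem:window}
Let $I(x)=\{n:|x_n|\leq2\}$.
\begin{enumerate}
\item $I(x)$ is an interval of integers, possibly empty. It is unbounded above if and only if $x\in K^+$. On $U^+$ it is locally uniformly bounded above.
\item If $n-1,n+1\in I(x)$, then $|x_n^2-1|\le\frac12$, so $0.7<|x_n|<2$ and $\operatorname{Re}x_n\neq0$. Hence an index $n$ with $|x_n|\le0.7$ is an endpoint of $I(x)$, and there are at most two such indices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|x_n|>2$ and $|x_n|\ge|x_{n-1}|$, then
\[
\tfrac14|x_{n+1}|\geq|x_n|^2-1-\tfrac14|x_n|\geq\tfrac54|x_n|,
\]
so from that point on the moduli grow by a factor of at least $5$ at each step. This applies when $n-1\in I(x)$ and $n\notin I(x)$. So $I(x)$ is an interval, and $x\in U^+$ if $I(x)$ has a largest element. It also applies for some $n$ when $I(x)=\emptyset$, since otherwise the mirror inequality would give $|x_{n-1}|\geq5|x_n|>10$ for all $n$, which is absurd. Finally, each $x\in U^+$ satisfies the open condition $|x_n|>\max(2,|x_{n-1}|)$ for some $n$. This proves (1), and (2) follows from \eqref{eq:orbit}.
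\end{proof}

Given a word $w=w_1\dots w_{N-1}$, we always write $N=|w|+1$, and we define the \emph{box}
\[
B_w=\{x:\ [0,N]\subset I(x),\ \ w_j\operatorname{Re}x_j>0\text{ for }0<j<N\}.
\]
By Lemma \ref{lem:window}, each orbit with $0,N\in I(x)$ lies in exactly one box $B_w$ with $|w|=N-1$.

\begin{lemma}[\textbf{Polydisks}]\label{lem:box}
The map $(u,v)=(x_0,x_N)$ is a homeomorphism from $B_w$ onto the bidisk $\{|u|,|v|\le2\}$, biholomorphic over its interior. For $x,x'\in B_w$,
\begin{equation}\label{eq:box}
|d_j|\leq\max\big(5^{-j}|d_0|,\ 5^{\,j-N}|d_N|\big),\qquad 0\le j\le N.
\end{equation}
\end{lemma}

\begin{proof}
Given $u$ and $v$, the points of $B_w$ above $(u,v)$ correspond to the solutions in $\{|x_j|\le 2\}$ of
\[
x_j=w_j\sqrt{1+p\,x_{j+1}+q\,x_{j-1}},\qquad 0<j<N,
\]
with the principal square root. For $|t|\le\frac12$, the function $\sqrt{1+t}$ has modulus less than $2$ and derivative of modulus less than $\frac45$. So the right-hand sides define a $\frac15$-contraction in the maximum norm. Its fixed point is a uniform limit of iterates, hence continuous in $(u,v)$ and holomorphic in the interior.

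The same bound gives $5|d_j|\le\max(|d_{j-1}|,|d_{j+1}|)$ for $0<j<N$. Start from an index with $d_j\ne0$ and keep moving to the neighbour where $|d|$ is larger. Each step gains a factor of at least $5$, so we never turn back, and we end at $0$ or $N$. This gives \eqref{eq:box}.
\end{proof}

\section{The critical locus and trapping regions}\label{sec:spheres}

Let $E^\pm(x)$ be the space of tangent vectors at $x$ with $\xi_n\to0$ as $n\to\pm\infty$. Put
\[
\Lambda^\pm=\{x:\ |x_{\pm n}|\geq\tfrac12\text{ for all }n\geq1\},\qquad\Lambda=\Lambda^+\cap\Lambda^-.
\]
We shall use the following immediate consequence of \eqref{eq:tangent}:
\begin{equation}\label{eq:max}
\text{if }\xi_n\neq0\text{ and }|\xi_n|\geq\max(|\xi_{n-1}|,|\xi_{n+1}|),\text{ then }|x_n|\leq\tfrac18.
\end{equation}

\begin{lemma}[\textbf{Slopes}]\label{lem:slope}
The continued fraction
\[
m^+(x)=\cfrac{pq}{2x_1-\cfrac{pq}{2x_2-\cdots}}
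\]
converges uniformly on $\Lambda^+$, so it is holomorphic in the interior of $\Lambda^+$. For $x,x'\in\Lambda^+$ we have $|m^+(x)|\le\frac1{60}$,
\begin{equation}\label{eq:lip}
|m^+(x)-m^+(x')|\leq4|pq|\max(|d_0|,|d_1|),
\end{equation}
and $E^+(x)$ is the line $p\,\xi_1=m^+(x)\,\xi_0$.
\end{lemma}

\begin{proof}
For $|x_n|\ge\frac12$, the map $\mu\mapsto pq/(2x_n-\mu)$ sends the disk $|\mu|\le\frac1{60}$ into itself and is $\frac12$-Lipschitz there. Hence the approximants $\mu_0=0$, $\mu_{\ell+1}(x)=pq/(2x_1-\mu_\ell(Hx))$ converge uniformly and are bounded by $\frac1{60}$.

We prove \eqref{eq:lip} for $\mu_\ell$ by induction. Put $\delta=\max(|d_0|,|d_1|)$ and $Y=4|x_1x_1'|$. Then $Y\geq|x_1|+|x_1'|\geq1$, and \eqref{eq:diff} gives $|p|\max(|d_1|,|d_2|)\le(Y+\frac14)\delta$. Since $4|q|\le1$,
\[
\frac{|\mu_{\ell+1}(x)-\mu_{\ell+1}(x')|}{|pq|}
\leq\frac{2|d_1|+4|pq|\max(|d_1|,|d_2|)}{(59/60)^2\,Y}
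\leq\Big(\frac{60}{59}\Big)^2\,\frac{Y+\frac94}{Y}\,\delta\leq4\delta .
\]

Now put $\xi_0=1$ and $p\,\xi_{n+1}=m^+(H^nx)\,\xi_n$ for $n\ge0$. For $n\geq1$ we get $\xi_n=q\,\xi_{n-1}/(2x_n-m^+(H^nx))$. So this sequence solves \eqref{eq:tangent} for $n\geq1$ and tends to $0$, and it defines a vector in $E^+(x)$. By \eqref{eq:max}, a vector in $E^+(x)$ with $\xi_0=0$ is zero. Thus $E^+(x)$ is the stated line.
\end{proof}

The mirror statement gives a function $m^-$ on $\Lambda^-$ such that $E^-(x)$ is the line $q\,\xi_{-1}=m^-(x)\,\xi_0$. By \eqref{eq:tangent}, this is the line $p\,\xi_1=(2x_0-m^-(x))\,\xi_0$.

Every orbit has a forward iterate in $\Lambda^+$, so $E^+(x)$ is a line for every $x$. On $U^+$ it is tangent to $\mathcal F^+$, because $2\,\partial G^+(\xi)=\lim2^{-n}\xi_n/x_n=0$ for $\xi\in E^+(x)$. On $J^+$ it is tangent to the stable manifold, whose tangent vectors are contracted. The same holds for $E^-$. So if $\hC=\{x:E^+(x)=E^-(x)\}$, then
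\[
\Crit=\hC\cap U^+\cap U^-,\qquad\Crit^s=\hC\cap J^+\cap U^-,\qquad\Crit^u=\hC\cap J^-\cap U^+.
\]

\begin{lemma}[\textbf{Trapping}]\label{lem:trap}
Every $x\in\hC$ has a term with $|x_n|\le\frac18$. An orbit $x\in\Lambda$ lies in $\hC$ if and only if $2x_0=m^+(x)+m^-(x)$.
\end{lemma}

\begin{proof}
For the first claim, take $0\neq\xi\in E^+(x)\cap E^-(x)$ and apply \eqref{eq:max} where $|\xi_n|$ is largest. For the second, compare the equations of the two lines.
\end{proof}

The set $\Lambda$ has infinitely many holes. We extend the slopes across them, so that the equation of Lemma \ref{lem:trap} can be solved once, globally.

\begin{prop}\label{prop:graph}
There is a set $\Gamma\subset\{|x_0|\le\frac1{60}\}$ with $\Gamma\cap\Lambda=\hC\cap\Lambda$ that is both a graph $x_0=g^+(x_1)$ and a graph $x_0=g^-(x_{-1})$, where $g^\pm:\C\to\C$ are $\frac13$-Lipschitz. In the interior of $\Lambda$, the set $\hC$ is a smooth complex curve.
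\end{prop}

\begin{proof}
A real $L$-Lipschitz function $f$ on a subset of a metric space has the $L$-Lipschitz extension $z\mapsto\inf_y(f(y)+L\operatorname{dist}(z,y))$ \cite{Mc}. Apply this to the real and imaginary parts of $m^\pm$, with the metric $\max(|d_0|,|d_{\pm1}|)$. Then compose with the nearest-point projection to the disk of radius $\frac1{60}$. This extends $m^\pm$ to all orbits, with $|m^\pm|\le\frac1{60}$ and Lipschitz constant $4\sqrt2\,|pq|\le6|pq|$. Put
\[
T=\tfrac12(m^++m^-),\qquad\Gamma=\{x:\ x_0=T(x)\}.
\]
Then $\Gamma\cap\Lambda=\hC\cap\Lambda$ by Lemma \ref{lem:trap}.

Suppose that $|x_0|,|x_0'|\le\frac1{60}$, and let $\delta=\max(|d_0|,|d_1|)$. By \eqref{eq:diff}, $|q|\max(|d_0|,|d_{-1}|)\le(\frac1{30}+\frac14)\delta$. Therefore
\[
|T(x)-T(x')|\leq3|pq|\,\delta+3|p|\big(\tfrac1{30}+\tfrac14\big)\delta\leq\tfrac13\delta .
\]
So for each fixed $x_1\in\C$, the map $x_0\mapsto T$ is a contraction of the disk $|x_0|\le\frac1{60}$. By the same inequality, its fixed point $g^+(x_1)$ is $\frac13$-Lipschitz in $x_1$. The mirror argument gives $g^-$.

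In the interior of $\Lambda$ the function $T$ is holomorphic, and $|\partial T/\partial x_0|\le\frac13$ along $\Gamma$ in the coordinates $(x_0,x_1)$. The implicit function theorem gives the last claim.
\end{proof}

\begin{prop}[\textbf{Spheres}]\label{prop:sphere}
The set $\Sph_0=\Crit\cap\Lambda$ is a truncated sphere in the plane $\Gamma$, with $X^\pm=\Gamma\cap K^\pm$ and
\begin{align*}
D^+_w&=\Gamma\cap B_w,& U_w&=D^+_w\cap\{|x_N|<\tfrac12\},\\
D^-_w&=\Gamma\cap H^N(B_w),& W_w&=D^-_w\cap\{|x_{-N}|<\tfrac12\}.
\end{align*}
The function $x_{\pm N}$ maps $D_w^\pm$ homeomorphically onto the closed disk of radius $2$. Any two points of $D_w^\pm$ satisfy $3|d_0|\leq|d_{\pm1}|\le4\cdot5^{1-N}$.
\end{prop}

\begin{proof}
By symmetry it is enough to study $D^+_w$. In the coordinates of Lemma \ref{lem:box}, it has the equation $u=g^+(x_1(u,v))$. By \eqref{eq:box}, the right-hand side is $\frac13$-Lipschitz in $(u,v)$ for the maximum norm. So for each $|v|\le2$ there is a unique solution $u$, and it depends continuously on $v$. Thus $D_w^+$ is a closed disk with coordinate $v=x_N$. The diameter bound follows from $|d_0|\le\frac13|d_1|$ and \eqref{eq:box}.

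In this coordinate $\overline{U_w}=\{|v|\le\frac12\}$. By Lemma \ref{lem:window}, $D^+_{w\pm}$ lies in $\{0.7<|v|<2,\ \pm\operatorname{Re}v>0\}$. So the disks are nested as required. The index $0$ is an endpoint of $I(x)$ for every $x\in\Gamma$, so $D^+_\emptyset\cap D^-_\emptyset=\emptyset$.

Let $x\in\Gamma$. By Lemma \ref{lem:window}, $x\in K^+$ if and only if $[0,\infty)\subset I(x)$, which means that $x\in X^+$. Also, $x\notin\Lambda$ if and only if $|x_n|<\frac12$ for some $n\ne0$, which means that $x$ lies in some $U_w$ or $W_w$. Hence $\Sph_0=(\Gamma\cap\Lambda)\setminus(K^+\cup K^-)$ is the truncated sphere defined by these disks.
\end{proof}

\section{The critical locus in the polydisks}\label{sec:handles}

Fix a word $w$ and use the coordinates $(u,v)=(x_0,x_N)$ on $B_w$. Let $Q\subset B_w$ be the bidisk $|u|,|v|\le0.7$. By Lemma \ref{lem:window}, $I(x)=[0,N]$ for $x\in Q$. Hence $Q\subset U^+\cap U^-$, and $m^-$ and $m^+\circ H^N$ are holomorphic near $Q$.

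\begin{lemma}\label{lem:equation}
Near $Q$, the critical locus has the equation
\[
(2u-A_1)(2v-A_2)=\varepsilon,
\]
where $A_1,A_2,\varepsilon$ are holomorphic, $|A_1|,|A_2|\le\frac1{15}$ and $0<|\varepsilon|\le\frac1{64}$.
\end{lemma}

\begin{proof}
The tangent vectors $\eta=\partial/\partial u$ and $\zeta=\partial/\partial v$ have $(\eta_0,\eta_N)=(1,0)$ and $(\zeta_0,\zeta_N)=(0,1)$. Every tangent vector can be written $\xi=\xi_0\eta+\xi_N\zeta$. By Lemma \ref{lem:slope} and \eqref{eq:tangent}, the conditions $\xi\in E^-$ and $\xi\in E^+$ read
\begin{align*}
(2u-m^-)\,\xi_0&=p\,\xi_1=p\,\eta_1\xi_0+p\,\zeta_1\xi_N,\\
(2v-m^+\circ H^N)\,\xi_N&=q\,\xi_{N-1}=q\,\eta_{N-1}\xi_0+q\,\zeta_{N-1}\xi_N .
\end{align*}
The determinant of this system gives the equation, with
\[
A_1=m^-+p\,\eta_1,\qquad A_2=m^+\circ H^N+q\,\zeta_{N-1},\qquad\varepsilon=pq\,\zeta_1\eta_{N-1}.
\]
By \eqref{eq:box} we have $|\eta_1|,|\zeta_{N-1}|\le\frac15$ and $|\zeta_1|,|\eta_{N-1}|\le1$, which gives the upper bounds. A nonzero solution of \eqref{eq:tangent} cannot vanish at two consecutive indices. Since $\zeta_0=\eta_N=0$, it follows that $\varepsilon\ne0$.
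\end{proof}

\begin{prop}[\textbf{Handles}]\label{prop:handle}
The set $\Upsilon_w=\Crit\cap B_w\cap\{|u|,|v|\le\frac12\}$ consists of smooth points of $\Crit$. It is a closed annulus, with boundary circles
\[
\Upsilon_w\cap\{|v|=\tfrac12\}=\partial U_w,\qquad\Upsilon_w\cap\{|u|=\tfrac12\}=H^{-N}(\partial W_w).
\]
\end{prop}

\begin{proof}
Put $\sigma=u+v$ and $\tau=u-v$. The bidisk $\{|\sigma|\le0.6,\ |\tau|\le0.8\}$ lies in $Q$; let $Z$ be its intersection with $\Crit$. For $0\le t\le1$ put
\[
F_t=(2u-tA_1)(2v-tA_2)-t\varepsilon .
\]
Since $(0.2-\frac1{15})^2>\frac1{64}$, every zero of $F_t$ in $Q$ satisfies
\begin{equation}\label{eq:axes}
\min(|u|,|v|)<0.1,\quad\text{that is,}\quad|\tau-\sigma|<0.2\ \text{ or }\ |\tau+\sigma|<0.2 .
\end{equation}
In particular $\Upsilon_w\subset Z\cap\{|\sigma|<0.6\}$, and $F_t\neq0$ when $|\sigma|\le0.6$ and $|\tau|=0.8$.

Now $F_0=\sigma^2-\tau^2$. By the argument principle and continuity in $t$, for each $|\sigma|\le0.6$ the function $F_1$ has two zeros $\tau_1,\tau_2$ in $|\tau|<0.8$, counted with multiplicity. For $|\sigma|=0.6$ there is one in each of the two disjoint disks in \eqref{eq:axes}. Thus $Z$ has the equation
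\[
(\tau-b(\sigma))^2=\Delta(\sigma),\qquad b=\tfrac12(\tau_1+\tau_2),\quad\Delta=\tfrac14(\tau_1-\tau_2)^2,
\]
with $b$ and $\Delta$ holomorphic. On $|\sigma|=0.6$, one square root of $\Delta$ is within $0.2$ of $\sigma$, so $|\Delta-\sigma^2|<0.28<|\sigma|^2$. By Rouch\'e's theorem, $\Delta$ has two zeros in the disk.

Suppose that these zeros coincide. Then $\Delta$ has a holomorphic square root, so $Z$ contains a graph $\tau=h(\sigma)$ over the whole disk, with $|h-\sigma|<0.2$ on the boundary. On this graph,
\[
2u-A_1=2\sigma+(h-\sigma-A_1)
\]
has a zero, by Rouch\'e's theorem again. This is impossible because $\varepsilon\neq0$. So $\Delta$ has two simple zeros. Therefore $Z$ is smooth, and as a double cover of a disk with two branch points it is an annulus.

It remains to locate $\Upsilon_w$ in $Z$. Orbits in $Q$ with $|v|=\frac12$ lie in $\Lambda$, so $\Upsilon_w\cap\{|v|=\frac12\}=\partial U_w$ by Propositions \ref{prop:graph} and \ref{prop:sphere}. The function $2v-A_2$ has no zero on $Z$ and winds once along this circle, so the circle is not contractible in $Z$. The same holds for the circle $\Upsilon_w\cap\{|u|=\frac12\}=H^{-N}(\partial W_w)$. The two circles are disjoint, so they cut $Z$ into three annuli. The function $\max(|u|,|v|)-\frac12$ vanishes on $Z$ exactly along these circles. By \eqref{eq:axes}, it is positive on $\partial Z$ and negative where $\sigma=0$. Hence $\Upsilon_w$ is the middle annulus.
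\end{proof}

From now on we write
\[
\Sph_k=H^k(\Sph_0),\qquad\Upsilon^k_w=H^{k+|w|+1}(\Upsilon_w).
\]
The boundary circles of $\Upsilon^k_w$ are the copy of $\partial W_w$ on $\Sph_k$ and the copy of $\partial U_w$ on $\Sph_{k+|w|+1}$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
By Lemmas \ref{lem:trap} and \ref{lem:window}, each $x\in\Crit$ has one or two terms of modulus at most $\frac12$. If it has one, then an iterate of $x$ lies in $\Sph_0$. That iterate is interior to $\Lambda$, by the local uniformity in Lemma \ref{lem:window}(1). If it has two, then an iterate of $x$ lies in some $\Upsilon_w$. By Propositions \ref{prop:graph} and \ref{prop:handle}, $\Crit$ is a smooth curve at $x$ in both cases.

This also shows that $\Crit$ is the union of the sets $\Sph_k$ and $\Upsilon^k_w$. These sets are connected, every handle meets a sphere, and $\Upsilon^k_\emptyset$ joins $\Sph_k$ to $\Sph_{k+1}$. So $\Crit$ is connected. Being smooth, it is irreducible.
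\end{proof}

\section{Model of the critical locus}\label{sec:model}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
On $\Sph_k$, the only term of modulus less than $\frac12$ is $x_{-k}$, so the spheres are disjoint. A point of a handle determines the interval $I(x)$ and the word $w$, so the handles are disjoint. A point of $\Upsilon_w$ lies on a sphere if and only if $|u|$ or $|v|$ equals $\frac12$, that is, if and only if it lies on $\partial\Upsilon_w$. All these pieces are closed in $\Crit$. They form a locally finite family, since $I(x)$ is locally uniformly bounded on $U^+\cap U^-$. So $\Crit$ is obtained by gluing them in the stated pattern, and $H$ raises $k$ by one.

The choices made in the model do not matter. By the classification of compact surfaces, an orientation-preserving homeomorphism between boundary circles of two four-holed spheres extends to the whole surfaces, matching the other three circles in any prescribed order. Start with the twice-holed planes and proceed along the two trees. This gives a homeomorphism from $\Sph_0$ to any given truncated sphere that preserves labels and orientation. Transport it to every $\Sph_k$ by $H^k$. The map is now defined on both boundary circles of each $\Upsilon_w^0$, compatibly with the orientations, so it extends over this annulus. Transport these extensions by $H^k$ as well. The result conjugates $H$ to the translation.
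\end{proof}

\section{Relation between the critical loci $\Crit$, $\Crit^s$ and $\Crit^u$}\label{sec:boundary}

\begin{lemma}\label{lem:J}
Every $x\in J$ is accessible along some path in $\Crit$. Any such path meets infinitely many spheres.
\end{lemma}

\begin{proof}
For $i<j$, let $w$ be the word formed by the signs of $\operatorname{Re}x_n$ for $i<n<j$. Put $B_{i,j}=H^{-i}(B_w)$ and $\Upsilon_{i,j}=H^{-i}(\Upsilon_w)$. The handles $\Upsilon_{i,j}$ and $\Upsilon_{i,j+1}$ both meet the path connected set $H^{-i}(\Sph_0\cap D^+_w)$, so they can be joined within $\Crit\cap B_{i,j}$. By the mirror argument, $\Upsilon_{i,j+1}$ and $\Upsilon_{i-1,j+1}$ can be joined within $\Crit\cap B_{i,j+1}$. We obtain a path that visits $\Upsilon_{-n,n}$ for $n=1,2,\dots$ and stays in $B_{-n,n}$ after the $n$-th visit. These boxes shrink to $x$ by \eqref{eq:box}.

Now consider a path that meets only finitely many spheres. It stays in one handle, or else in these spheres and the handles attached to them. So there is a finite set of indices such that each point $y$ of the path has $|y_n|\le\frac12$ for one of them. A limit of the path has the same property, whereas all terms of an orbit in $J$ have modulus greater than $0.7$.
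\end{proof}

\begin{lemma}\label{lem:Jplus}
Let $x\in J^+\cap U^-$.
\begin{enumerate}
\item If $x\in\Crit^s$, then $x$ is accessible along a path in a single sphere.
\item If $x\notin\Crit^s$, then $x$ is not accessible.
\item In either case $x\in\overline{\Crit}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After replacing $x$ by an iterate, we may assume that $I(x)=[0,\infty)$. Then $x\in\Lambda$, so $x\in\Crit^s$ if and only if $x\in\Gamma$.

(1) Here $x\in X^+$. The path connected sets $\Sph_0\cap D^+_w$ with $x\in D^+_w$ are nested and shrink to $x$. Run a path through them in order.

(2) Choose a neighbourhood of $x$ that misses the closed set $\Gamma$, and on which $|y_{-1}|>2$ and $|y_1|<2$. A point $y\in\Crit$ in this neighbourhood lies in $\Lambda^-$. It does not lie in $\Lambda$, since it is not in $\Gamma$. So $|y_N|<\frac12$ for some $N\geq1$. Shrinking the neighbourhood so that $|y_1|>0.7$, we have $N\geq2$, and Lemma \ref{lem:window} forces $N=\max I(y)$. Thus $N$ is unique, and it is locally constant in $y$ because $|y_N|<\frac12$ is an open condition. Along a path converging to $x$ it would eventually be constant. This would give $|x_N|\le\frac12$, a contradiction.

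(3) For large $N$, let $w$ be the word of length $N-1$ with $x\in B_w$. By \eqref{eq:box}, it suffices to find points $y\in\Crit\cap B_w$ with $y_0\to x_0$ as $N\to\infty$.

If $|x_0|\ge\frac12$, take the point $y\in H^{-N}(D^-_w)$ with $y_0=x_0$. Then $y\to x$, so $|y_{-1}|>2$ for large $N$. Since $|y_N|\leq\frac1{60}$, we have $I(y)=[0,N]$, and therefore $H^Ny\in\Sph_0$.

If $|x_0|<\frac12$, consider the holomorphic function $u=y_0$ on $\Upsilon_w$. It maps one boundary circle onto $\{|u|=\frac12\}$. By Proposition \ref{prop:sphere}, it maps the other, $\partial U_w$, into a closed disk $D$ of radius $2\cdot5^{1-N}$ whose centre has modulus at most $\frac1{60}$. The set $u(\Upsilon_w)$ meets the connected set $\{|u|<\frac12\}\setminus D$, because $\Upsilon_w$ is connected. The intersection is relatively closed, and it is open by the open mapping theorem. So $u(\Upsilon_w)$ contains that whole set, and its distance to $x_0$ tends to $0$.
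\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:C}}]
Since $\Crit$ is closed in $U^+\cap U^-$, we have $\partial\Crit\subset J^+\cup J^-$. This set is the disjoint union of $J$, $J^+\cap U^-$ and $J^-\cap U^+$. Lemma \ref{lem:J}, Lemma \ref{lem:Jplus} and its mirror image give the reverse inclusion and identify the accessible points in each of the three parts.
\end{proof}

\end{document}
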